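\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\per}{\operatorname{per}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Ga}{\operatorname{Ga}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
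\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Polynomial-time smoothing for conditional Fleming--Viot and Dawson--Watanabe diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given samples collected at finitely many times, the state of a Fleming--Viot or Dawson--Watanabe diffusion is known to follow a finite mixture of laws of Dirichlet or gamma random measures. The number of components is in general exponential in the number of observed types. We find the exact set of components and their weights for an arbitrary mutation measure, and we determine the computational complexity of the mixture. In the Fleming--Viot case, a component can be drawn exactly in expected polynomial time, with no restriction on the number of types or of collection times, and the likelihood and every single weight admit fully polynomial randomized approximation schemes. The proof encodes the posterior law of the dual lineages by perfect matchings of a bipartite graph. Exact evaluation is \#P-hard, already in the infinite-alleles model, and approximating the likelihood is equivalent to approximating the permanent. In the Dawson--Watanabe case the weights form a product measure and are obtained exactly at a cost quadratic in the sample size.
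\end{abstract}

\section{Introduction and summary of results}

\subsection{Problem statement}

Let $\Y$ be a Polish space and $\alpha$ a finite non-null Borel measure on $\Y$, of total mass $\theta$. Write $\Pi_\alpha$ for the law of the Dirichlet process with parameter $\alpha$, and $\Gamma^\beta_\alpha$ for that of the gamma random measure with shape $\alpha$ and rate $\beta>0$. The Fleming--Viot (FV) diffusion $X$ with parent-independent mutation has transition function \citep{EG93a}
\[
P_t^{\rm FV}(x,\cdot)=\sum_{m\ge0}d_m(t)\int_{\Y^m}\Pi_{\alpha+\delta_{\xi_1}+\dots+\delta_{\xi_m}}(\cdot)\,x^m(\dd\xi),
\]
where $d_m(t)$ is the law at time $t$ of the death process that starts from infinity and leaves state $r$ at rate
\[
\lambda(r)=\lambda_\theta(r)=r(\theta+r-1)/2 .
\]
The Dawson--Watanabe (DW) diffusion $Z$ has transition function \citep{EG93b}
\[
P_t^{\rm DW}(z,\cdot)=\sum_{m\ge0}\frac{e^{-S_tz(\Y)}S_t^m}{m!}\int_{\Y^m}\Gamma^{\beta+S_t}_{\alpha+\delta_{\xi_1}+\dots+\delta_{\xi_m}}(\cdot)\,z^m(\dd\xi),
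\qquad S_t=\frac{\beta}{e^{\beta t/2}-1}.
\]
Both start from their reversible laws, $\Pi_\alpha$ and $\Gamma^\beta_\alpha$. Data are collected at times $0=t_0<\dots<t_N$, independently given the signal. At time $t_g$ one observes an iid sample of given size from $X_{t_g}$ in the FV model, and $c_g$ independent Poisson processes with intensity $Z_{t_g}$ in the DW model. Samples may be empty, so any time of interest can be added to the list. The smoothing problem asks for the law of the signal at $t_i$ given the whole dataset $\YY$.

\citet[Theorem 1.1]{ALR23} proved that this law is a finite mixture of laws of Dirichlet or gamma random measures. They described the weights when $\alpha$ is discrete or nonatomic. Their result builds on the filters of \citet{CG09}, \citet{PR14} and \citet{PRS16}, and on the finite-dimensional smoother of \citet{KKPR21}. Similar mixtures have since been found for two-parameter Poisson--Dirichlet signals \citep{DRS25} and subordinated Wright--Fisher signals \citep{JS26}, and \citet{MAGR26} study the finite-dimensional mixtures in large samples.

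The recursions behind these results list the components of the mixture. With a fixed number of types the list has polynomial length. In the measure-valued models new types keep appearing, and $n$ distinct observations can already produce $2^n$ components. \citet{ADR24} identify the growth in the number of types as the obstacle to exact computation, and resort to simulation of the dual process combined with pruning. We know of no earlier method, exact or with controlled error, whose cost is polynomial when the number of types is unrestricted. Here we ask whether such a method exists.

\subsection{Summary of results}

Suppose $\YY$ consists of $n\ge1$ observations with distinct values $y_1,\dots,y_K$, and put
\[
\alpha_j=\alpha(\{y_j\}),\qquad \alpha_\mm=\alpha+\sum_{j=1}^Km_j\delta_{y_j}\quad(\mm\in\mathbb Z_+^K).
\]
Fix $0\le i\le N$. Let $n_j^-,n_j^0,n_j^+$ count the occurrences of $y_j$ before, at and after $t_i$, and let $n_j$ be their sum. Define
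\[
l_j=n_j^0+\one\{\alpha_j=0\}\big(\one\{0<n_j^-<n_j\}+\one\{0<n_j^+<n_j\}\big),
\qquad \MM=\prod_{j=1}^K\{l_j,\dots,n_j\}.
\]

\begin{theorem}\label{thm:structure}
For every $\alpha$, almost surely, in the FV and in the DW model respectively,
\[
\Law(X_{t_i}\mid\YY)=\sum_{\mm\in\MM}w_\mm\Pi_{\alpha_\mm},\qquad
\Law(Z_{t_i}\mid\YY)=\sum_{\mm\in\MM}\Big(\prod_{j=1}^Kv_j(m_j)\Big)\Gamma^{\beta+\bar C}_{\alpha_\mm},
\]
for a constant $\bar C\ge0$ and the strictly positive weights given in \eqref{eq:w} and \eqref{eq:v}. If $\alpha$ is not concentrated on $\{y_1,\dots,y_K\}$, the FV law has no other representation as a finite mixture of the laws $\Pi_{\alpha_\mm}$.
\end{theorem}

This contains the theorem of \citet{ALR23} and supplies the weights for measures with both an atomic and a diffuse part. It also shows that the list of components cannot be shortened. Our main result says that the list is not needed.

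Assume that the times, $\theta$ and the $\alpha_j$ are rational, and let $s$ be $n+N$ plus the number of bits needed to write them. Let $L$ be the FV likelihood defined in \eqref{eq:W}. When all $\alpha_j$ are positive, the probability of the data is $L\prod_j\alpha_j$.

\begin{theorem}\label{thm:main}
In the FV model the following hold.
\begin{itemize}
\item[A.] An index $\mm$ with law exactly $(w_\mm)$ can be drawn in expected time polynomial in $s$.
\item[B.] The likelihood $L$, and any given weight $w_\mm$, can be approximated within relative error $\eps$, with probability at least $3/4$, in time polynomial in $s$ and $1/\eps$.
\item[C.] Approximating $L$, or a given weight, within relative error $\eps$ in time polynomial in $s$ and $\log(1/\eps)$ is \#P-hard. This holds for nonatomic $\alpha$ with any fixed rational $\theta$, equally spaced times, and at most four observations of each type.
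\item[D.] An approximation scheme for $L$, valid for all $\alpha$, yields one for the permanent of $0$--$1$ matrices. The reduction is deterministic.
\end{itemize}
In the DW model:
\begin{itemize}
\item[E.] All the $v_j$ are obtained exactly from $S_{t_1-t_0},\dots,S_{t_N-t_{N-1}}$ with $O\big((N+1)\sum_jn_j^2\big)$ arithmetic operations.
\end{itemize}
\end{theorem}

Given $\mm$, the FV state is an ordinary Dirichlet process, so A is an exact sampler for the smoothing distribution. The degree of the polynomials in A and B is an absolute constant, and long time gaps or tiny atoms cost only their bit length. By C, the accuracy in B cannot be made exponential unless \#P-hard problems are tractable. By D, a deterministic version of B would give a deterministic approximation scheme for the permanent, which is an open problem \citep[see][]{DJ26}. The polynomials have large degree, and we do not claim that the algorithms are practical in their present form.

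The proof of A and B starts from the dual description, in which each observation leaves a lineage that eventually dies. Lineages of the same type interact through the P\'olya urn. Lineages of different types interact only through a Gaussian function of their total number. Both interactions can be imitated by forcing paths in a graph to be disjoint, and systems of disjoint paths are perfect matchings. We then apply the algorithms of \citet{JSV04} and \citet{GLMP24}, and remove the error of the imitation by rejection.

\subsection{General notation and organisation of the paper}

We write $a^{(k)}=a(a+1)\cdots(a+k-1)$ and $|\kk|=\sum_jk_j$. Algorithms use fair random bits, and time means expected time. An \emph{FPRAS} is an algorithm with the guarantee in Theorem \ref{thm:main}B; it outputs the logarithm of its estimate.

We call a positive number \emph{computable} if its logarithm can be found within $\eps$ in time polynomial in $s$ and $\log(1/\eps)$. Examples are positive rationals of polynomial length and exponentials of rationals of polynomial length. Polynomially many additions, multiplications and divisions preserve computability, since each at most doubles the error in the logarithms. An event of computable probability is simulated exactly in polynomial time by generating digits of a uniform variable until the comparison is decided.

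Section \ref{sec:networks} develops the tools on matchings. Section \ref{sec:FV} treats the FV model and proves A--D. Section \ref{sec:DW} treats the DW model and proves E.

\section{Some tools on networks and matchings}\label{sec:networks}

We use two known results.

\begin{theorem}\label{thm:cited}
For bipartite graphs with at least one perfect matching:
\begin{itemize}
\item[(i)] there is an FPRAS for the number of perfect matchings \citep{JSV04};
\item[(ii)] an exactly uniform perfect matching can be drawn in expected time polynomial in the size of the graph \citep{GLMP24}.
\end{itemize}
\end{theorem}

A \emph{network} is a finite directed acyclic graph whose vertices are $n$ \emph{sources}, which have no incoming arcs, some \emph{nodes}, and some \emph{terminals}, which have no outgoing arcs. Arcs have computable weights. Each terminal has a nonnegative integer \emph{demand}, and the demands add up to $n$. Each node $v$ carries a list of \emph{sites}. A site $\sigma$ has weight $e_\sigma$ when empty and $o_\sigma$ when occupied; both are computable, except that $e_\sigma=0$ is allowed. The \emph{factor} of $v$ is
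\[
\gamma_v(k)=k!\,[x^k]\prod_{\sigma\in v}(e_\sigma+o_\sigma x),
\]
the total weight of the placements of $k$ labelled objects on distinct sites of $v$.

A \emph{routing} assigns to each source a path to a terminal, so that every terminal receives its demand. Paths may overlap. The weight of a routing is the product of the arc weights along all $n$ paths, times $\prod_v\gamma_v(k_v)$, where $k_v$ is the number of paths through $v$.

\begin{proposition}\label{prop:network}
Consider a network with polynomially many vertices and sites, whose routings have positive total weight. A routing can be drawn exactly, with probability proportional to its weight, in polynomial time, and the total weight has an FPRAS.
\end{proposition}

\begin{proof}
Replace a terminal of demand $d$ by $d$ \emph{sinks}. Form a bipartite graph with the sources and sites on the left and the sinks and sites on the right. For each arc, join every left element belonging to its tail to every right element $\sigma$ belonging to its head. Give this edge the weight of the arc, multiplied by $o_\sigma$ if $\sigma$ is a site. Also join the two copies of each site with $e_\sigma>0$ by an edge of weight $e_\sigma$. Since the network is acyclic, a perfect matching consists of $n$ site-disjoint paths from the sources to the sinks, with every unused site matched to itself. The matchings that induce a given routing therefore have total weight equal to that of the routing times the product of the factorials of the demands.

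It remains to remove the edge weights $A_e$. Let $V$ be the number of vertices on each side. Find integers $z_e$ with $2^{z_e}\le A_e\le2^{z_e+2}$. The assignment algorithm \citep{K55} gives integers $p_u,q_v$ such that $z_{uv}\le p_u+q_v$ on all edges, with equality along some perfect matching. The weights $A'_{uv}=A_{uv}2^{-p_u-q_v}$ define the same law on perfect matchings. They are at most $4$, and the perfect matchings have total $A'$-weight at least $1$.

Let $\delta=2^{-Q}$, with $Q$ the least integer such that $2\delta V\,V!\,6^V\le1$, and choose multiples $A_e''$ of $\delta$ with $A'_e\le A''_e\le A'_e+2\delta$. This raises the weight of each perfect matching by at most $2\delta V6^{V-1}$, so it at most doubles the total weight. Using binary expansions, replace each edge by an acyclic graph with $O(Q)$ vertices and $A''_e/\delta$ directed paths between its ends. Split each inner vertex into a left and a right copy joined by an edge; this is the standard device of \citet{V79}. A uniform perfect matching of the resulting unweighted graph projects to a matching with probability proportional to $\prod A_e''$. Accept it with probability $\prod A'_e/A''_e$.

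The acceptance rate is at least $1/2$, so Theorem \ref{thm:cited}(ii) gives the exact sampler. The total weight is a computable constant times the number of unweighted perfect matchings times the acceptance rate. The last two are estimated by Theorem \ref{thm:cited}(i) and by $O(\eps^{-2})$ trials.
\end{proof}

A \emph{series} is a sequence of nodes joined by arcs of weight one. Its factor is the product of the factors of its nodes. We say that $\gamma$ is \emph{$\eta$-close} to $\gamma'$ if $e^{-\eta}\gamma'(k)\le\gamma(k)\le e^\eta\gamma'(k)$ for $0\le k\le n$.

\begin{lemma}\label{lem:nodes}
Let $a,c\ge0$ and $0<\eta\le1$ be rational. With $\poly(n/\eta)$ sites, whatever $a$ and $c$, one can construct
\begin{itemize}
\item[(i)] a node whose factor is $\eta$-close to $a+k$;
\item[(ii)] a series whose factor is $\eta$-close to $\exp\{-c\binom k2\}$.
\end{itemize}
\end{lemma}

\begin{proof}
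Let $B=\lceil6n^3/\eta^2\rceil$. A node with $B$ sites of weights $(e,o)=(1,1/B)$ has factor $\phi(k)=\prod_{r<k}(1-r/B)$. Since $|\log(1-x)+x|\le x^2$ on $[0,1/2]$,
\begin{equation}\label{eq:phi}
\Big|\log\phi(k)+\binom k2\frac1B\Big|\le\frac{n^3}{B^2},\qquad 0\le k\le n .
\end{equation}
In particular $e^{-\eta}\le\phi(k)\le1$. Adding one site of weights $(a,1)$ gives the factor $a\phi(k)+k\phi(k-1)$, which proves (i).

If $c<4/\eta$, put $\lfloor cB\rfloor+1$ nodes with factor $\phi$ in series. By \eqref{eq:phi}, the logarithm of the product differs from $-c\binom k2$ by at most $(c+2)n^3/B\le\eta$.

If $c\ge4/\eta$, let $q=e^{-c}\le\eta/4$ and take one node with sites of weights $(1,q^{r-1}/r)$, $r=1,\dots,n$. Its factor is $k!\sum_{r_1<\dots<r_k}\prod_uq^{r_u-1}/r_u$. The term with $r_u=u$ equals $q^{\binom k2}$. Since $\prod_ur_u\ge k!$, the factor is at most
\[
q^{\binom k2}\prod_{u=1}^k(1-q^u)^{-1}\le q^{\binom k2}e^{4q}\le q^{\binom k2}e^\eta.\qedhere
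\]
\end{proof}

The factor $\phi(k)$ is the probability that $k$ individuals have distinct parents in a Wright--Fisher population of size $B$. The two functions in the lemma are classical multiplier sequences in the sense of \citet{PS14}, which is what suggests realising them by sites.

\section{Fleming--Viot signals}\label{sec:FV}

\subsection{Preliminary results}

Call the model \emph{finite} if $\Y$ is finite and $\alpha$ charges every point. Then $X$ is a Wright--Fisher diffusion. We write $\pi_\kk$ for the Dirichlet law, or density, with parameter $\alpha_\kk$, and think of $\kk$ as counting \emph{lineages} of each type. \citet{PR14} proved the following propagation rule. If $X_0\sim\pi_\kk$, then $X_\Delta$ is distributed as a draw from $\pi_{\kk'}$, where $\kk'$ counts the lineages left at time $\Delta$ when, with $r$ lineages alive, each dies at rate $(\theta+r-1)/2$.

Integrating over the times of death, the probability that a specified set of $b$ lineages out of $a$ is the set of survivors equals
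\begin{equation}\label{eq:thin}
\frac{\theta^{(a)}}{\theta^{(b)}}\,\kappa_\Delta(a,b),
\end{equation}
where
\begin{equation}\label{eq:kappa}
\kappa_\Delta(a,b)=\frac{e^{-\lambda(b)\Delta}}{2^{a-b}}\int_{[0,\Delta]^{a-b}}e^{-H(\sigma)}\dd\sigma,\qquad
H(\sigma)=\int_0^\infty\big[\lambda(b+\#\{r:\sigma_r>u\})-\lambda(b)\big]\dd u .
\end{equation}
The function $H$ is positively homogeneous of degree one. For $a\le n$, its slope in each coordinate lies in $[\theta/2,n+\theta]$, because $\lambda(r)-\lambda(r-1)=r-1+\theta/2$.

Ordering the $\sigma_r$ turns \eqref{eq:kappa} into a convolution of exponentials, whence
\begin{equation}\label{eq:partial}
\kappa_\Delta(a,b)=\sum_{r=b}^aA_\theta(a,b,r)e^{-\lambda(r)\Delta},\qquad
A_\theta(a,b,r)=\frac{(a-b)!}{\prod_{b\le v\le a,\,v\ne r}(v-r)(\theta+v+r-1)} .
\end{equation}
Restricting the integral in \eqref{eq:kappa} to $\sigma_r\le1/(n(n+\theta))$ shows that
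\begin{equation}\label{eq:lower}
e^{\lambda(b)\Delta}\kappa_\Delta(a,b)\ge e^{-1}\Big(\frac12\min\Big\{\Delta,\frac1{n(n+\theta)}\Big\}\Big)^{a-b}.
\end{equation}
Cancellation in \eqref{eq:partial} thus costs only polynomially many digits, and $\kappa_\Delta(a,b)$ is computable.

Number the observations $\ell=1,\dots,n$ chronologically, breaking ties arbitrarily. Observation $\ell$ has value $y_{j(\ell)}$, is collected at $t_{g(\ell)}$, and starts a lineage. The $g$th \emph{gap} is $(t_g,t_{g+1})$, of length $\Delta_g$, with $t_{N+1}=\infty$. A \emph{history} is a vector $\tau$ with $g(\ell)\le\tau_\ell\le N$, meaning that lineage $\ell$ dies in gap $\tau_\ell$. The numbers of lineages alive at the two ends of gap $g$ are
\[
a_g=\#\{\ell:g(\ell)\le g\le\tau_\ell\},\qquad b_g=\#\{\ell:g(\ell)\le g<\tau_\ell\}.
\]
Let $\kk(\tau)$ count by type the lineages with $\tau_\ell=N$, so that $|\kk(\tau)|=a_N$. Put $\omega_\ell=1$ if $\ell$ is the first observation of its type, and otherwise
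\[
\omega_\ell=\alpha_{j(\ell)}+\#\{\ell'<\ell:\ j(\ell')=j(\ell),\ \tau_{\ell'}\ge g(\ell)\}.
\]
For any $\alpha$ and any dataset, define
\begin{equation}\label{eq:W}
U(\tau)=\prod_{\ell=1}^n\omega_\ell\prod_{g<N}\kappa_{\Delta_g}(a_g,b_g),\qquad
W(\tau)=\frac{U(\tau)}{\theta^{(a_N)}},\qquad L=\sum_\tau W(\tau).
\end{equation}
These are polynomials in $\alpha_1,\dots,\alpha_K$. The history $\tau\equiv N$ shows that $L>0$ even if some $\alpha_j$ vanish.

\begin{lemma}\label{lem:urn}
In the finite model, the joint probability of the observed data and of $X_{t_N}\in\dd x$ is
$\big(\prod_j\alpha_j\big)\sum_\tau W(\tau)\pi_{\kk(\tau)}(\dd x)$.
\end{lemma}

\begin{proof}
Consider the following urn. When the live lineages have counts $\kk$, the next observation is $y_j$ with probability $(\alpha_j+k_j)/(\theta+|\kk|)$, and it starts a new lineage. Between collection times lineages die as in \eqref{eq:thin}. By induction, alternating Dirichlet conjugacy with the propagation rule, the data and $X_{t_N}$ have the law obtained by running the urn and then drawing from $\pi_{\kk(\tau)}$.

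In the urn probability of $\tau$ and the data, the numerators multiply to $\prod_j\alpha_j\prod_\ell\omega_\ell$. The denominators at $t_g$ contribute $\theta^{(b_{g-1})}/\theta^{(a_g)}$, with $b_{-1}=0$. Together with the ratios in \eqref{eq:thin}, these telescope to $1/\theta^{(a_N)}$.
\end{proof}

We pass to general type spaces by the binning argument of \citet{ALR23}, in a form that covers both models.

\begin{lemma}\label{lem:bin}
Suppose that in every finite model the smoothing law is $\sum_{\mm\le(n_1,\dots,n_K)}w_\mm\Pi_{\alpha_\mm}$, where the weights depend on $\alpha$ only through $\theta,\alpha_1,\dots,\alpha_K$ and extend continuously to $\alpha_j\ge0$. Then the same formula holds almost surely for every $\Y$ and $\alpha$. The analogous statement holds in the DW model for $\Gamma_{\alpha_\mm}^{\beta+\bar C}$, if $\bar C$ does not depend on $\alpha$.
\end{lemma}

\begin{proof}
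Take successively finer finite partitions $\mathcal B_r$ of $\Y$ that generate the Borel $\sigma$-field. Projecting the signal and the data on $\mathcal B_r$ and discarding $\alpha$-null cells gives a finite model. For large $r$ the $y_j$ lie in distinct cells, whose masses decrease to $\alpha_j$. Fix $r_0$ and a bounded continuous function of the projection of the signal on $\mathcal B_{r_0}$. Its conditional expectation given the data binned by $\mathcal B_r$, $r\ge r_0$, is given by the assumed formula, with the cell masses in place of the $\alpha_j$ in the weights. By martingale convergence it tends to the conditional expectation given $\YY$. Countably many such functions determine the conditional law.
\end{proof}

\subsection{Smoothing distributions}

Let $\YY^-$ be the dataset collected at $t_0,\dots,t_i$. Let $\YY^+$ be the dataset collected after $t_i$, read in reversed time and ending with an empty sample at $t_i$. We write $\tau^-,\tau^+$ for histories of these two datasets, and $\kk=\kk(\tau^-)$, $\kk'=\kk(\tau^+)$. The types that occur in both form the set $\J=\{j:0<n_j^+<n_j\}$. Put $\chi_j\equiv1$ for $j\notin\J$, and for $j\in\J$
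\begin{equation}\label{eq:chi}
\chi_j(k,k')=\begin{cases}\alpha_j,&kk'=0,\\[1mm]
\dfrac{(\alpha_j+1)^{(k+k'-1)}}{(\alpha_j+1)^{(k-1)}(\alpha_j+1)^{(k'-1)}},&kk'>0.\end{cases}
\end{equation}
When $\alpha_j>0$, both cases equal $\alpha_j\,\alpha_j^{(k+k')}/(\alpha_j^{(k)}\alpha_j^{(k')})$.

\begin{theorem}\label{thm:weights}
The FV statements of Theorem \ref{thm:structure} hold with
\begin{equation}\label{eq:w}
w_\mm=\sum_{\tau^-,\tau^+:\ \kk+\kk'=\mm}Q(\tau^-,\tau^+),\qquad
Q(\tau^-,\tau^+)=\frac{U(\tau^-)U(\tau^+)}{L\,\theta^{(|\kk|+|\kk'|)}}\prod_{j=1}^K\chi_j(k_j,k_j').
\end{equation}
\end{theorem}

\begin{proof}
Consider a finite model. We have $\pi_\kk(x)/\pi_{\mathbf 0}(x)=\theta^{(|\kk|)}\prod_jx_j^{k_j}/\alpha_j^{(k_j)}$. By Lemma \ref{lem:urn}, the probability of $\YY^-$ given $X_{t_i}=x$ is therefore
\[
\prod_{j:\,y_j\text{ occurs in }\YY^-}\alpha_j\ \sum_{\tau^-}U(\tau^-)\prod_j\frac{x_j^{k_j}}{\alpha_j^{(k_j)}}.
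\]
By reversibility the same formula holds for $\YY^+$. The two datasets are independent given $X_{t_i}$. Multiplying the two expressions by $\pi_{\mathbf 0}(x)$ and dividing by $L\prod_j\alpha_j$ gives $\sum Q(\tau^-,\tau^+)\pi_{\kk+\kk'}(x)$. Since $Q$ is continuous on $\alpha_j\ge0$, Lemma \ref{lem:bin} extends this to all $\alpha$.

Always $n_j^0\le k_j\le n_j^0+n_j^-$ and $0\le k_j'\le n_j^+$. The weight $Q$ can vanish only through a factor $\omega_\ell$ or $\chi_j$ of a type with $\alpha_j=0$. For such a type, if $0<n_j^-<n_j$, some lineage started before $t_i$ must reach $t_i$. This is forced by an $\omega_\ell$ when $n_j^0>0$, and by $\chi_j$ otherwise. If $0<n_j^+<n_j$, then $\chi_j$ forces $k_j'\ge1$. All pairs $(\kk,\kk')$ meeting these conditions have positive weight, as one sees by letting lineages die only in the gaps adjacent to $t_i$. Hence $w_\mm>0$ exactly on $\MM$.

Finally, suppose $\alpha$ charges the complement of $\{y_1,\dots,y_K\}$. For large $r$, the cells of $\mathcal B_r$ containing the $y_j$ and the complement of their union all have positive mass. Under $\Pi_{\alpha_\mm}$, the masses of these $K$ cells have density proportional to $\prod_jx_j^{m_j}$ times a fixed positive function, on an open subset of $\mathbb R^K$. Monomials are linearly independent, so the weights are unique.
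\end{proof}

The factor $\chi_j$ couples the two directions of time, and we will not sample from $Q$ directly. Two one-directional draws suffice.

\begin{proposition}\label{prop:twopass}
Draw a history of $\YY$ with law $W/L$, and let $\kk$ count by type its lineages alive at $t_i$. Form a second dataset by replacing the empty last sample of $\YY^+$ with a sample of multiplicities $\kk$. Draw a history $\tau'$ of the second dataset with probability proportional to its weight \eqref{eq:W}. Then $\kk(\tau')$ has law $(w_\mm)$.
\end{proposition}

\begin{proof}
The first history, stopped at $t_i$, is a history $\tau^-$ of $\YY^-$. The second restricts to a history $\tau^+$ of $\YY^+$, and $\kk(\tau')=\kk+\kk'$. We show that $(\tau^-,\tau^+)$ has law $Q$. Both laws are continuous in $\alpha_j\ge0$, so we may assume the model is finite.

Apply the induction of Lemma \ref{lem:urn} from time $t_i$ onward. It shows that the urn, continued from counts $\kk$, produces the later data with probability $\int\PP(\YY^+\mid X_{t_i}=x)\pi_\kk(\dd x)$. So the first draw gives $\tau^-$ a probability proportional to $W(\tau^-)$ times this integral. By the proof of Theorem \ref{thm:weights}, this is the first marginal of $Q$.

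Given $\kk$, the weight of $\tau'$ is proportional, as a function of $\tau^+$, to
\[
\frac{U(\tau^+)}{\theta^{(|\kk|+|\kk'|)}}\prod_j(\alpha_j+k'_j)^{(k_j)}.
\]
Since $(\alpha_j+k_j')^{(k_j)}=\alpha_j^{(k_j+k_j')}/\alpha_j^{(k_j')}$, this is proportional to $Q(\tau^-,\tau^+)$.
\end{proof}

\subsection{Simulation and approximation in polynomial time}

We first restrict the times of death to a grid. A geometric grid keeps the number of points logarithmic in the length of the gap.

\begin{lemma}\label{lem:grid}
Let $0<\zeta<1$ and $0\le b\le a\le n$.
\begin{itemize}
\item[(i)] One can divide $(0,\Delta]$, independently of $a$ and $b$, into $O\big(\zeta^{-1}\log(2+\Delta n(n+\theta)/\zeta)\big)$ intervals with the following property. If $\bar\kappa_\Delta$ is defined as in \eqref{eq:kappa}, with each $\sigma_r$ in $H$ replaced by the right end of its interval, then $e^{-(n+1)\zeta}\le\bar\kappa_\Delta(a,b)/\kappa_\Delta(a,b)\le1$.
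\item[(ii)] If $\Delta=2n/(\theta\zeta)$, then $1-\zeta\le\theta^{(a)}\kappa_\Delta(a,0)\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
Use the endpoints $\Delta(1+\zeta)^{-r}$, $r=0,1,\dots$, stopping at the first one, $u$, that is at most $\zeta/(n(n+\theta))$. The rounded vector $\bar\sigma$ satisfies $\sigma_r\le\bar\sigma_r\le(1+\zeta)\sigma_r+u$. By the properties of $H$,
\[
H(\sigma)\le H(\bar\sigma)\le H((1+\zeta)\sigma)+\zeta .
\]
The substitution $\sigma\mapsto(1+\zeta)\sigma$ enlarges the domain of integration and costs a factor $(1+\zeta)^{-(a-b)}$. This proves (i). By \eqref{eq:thin}, the quantity in (ii) is the probability that $a$ lineages all die within time $\Delta$. The time this takes has mean $\sum_{r\le a}1/\lambda(r)\le2n/\theta$, so Markov's inequality gives (ii).
\end{proof}

\begin{theorem}\label{thm:sample}
A history with law exactly $W/L$ can be drawn in polynomial time, and $L$ has an FPRAS.
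\end{theorem}

\begin{proof}
Let $\zeta=1/(2(n+1)(N+1))$. Shorten the last gap to length $\Delta_N=2n/(\theta\zeta)$, and divide every gap as in Lemma \ref{lem:grid}. Since $b_N=0$, the weight
\[
\bar W(\tau)=\prod_\ell\omega_\ell\prod_{g\le N}\bar\kappa_{\Delta_g}(a_g,b_g)
\]
lies between $\frac12e^{-1/2}W(\tau)$ and $W(\tau)$.

List all the intervals chronologically as $I_1,\dots,I_P$; their number is polynomial. Let $\nu_p$ be the number of observations collected before $I_p$. Then $\bar W(\tau)$ is a sum over the ways of assigning to each lineage $\ell$ an interval of death in gap $\tau_\ell$. In each term, a death in $I_p$ contributes $|I_p|/2$. Moreover, if $D_p$ lineages have died in $I_1,\dots,I_{p-1}$, the interval $I_p$ contributes
\begin{equation}\label{eq:square}
e^{-|I_p|\lambda(\nu_p-D_p)}=e^{-|I_p|\lambda(\nu_p)}\cdot\rho_p^{D_p}\cdot e^{-|I_p|\binom{D_p}2},
\qquad \rho_p=e^{|I_p|(\nu_p-1+\theta/2)} .
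\end{equation}
This identity expresses the interaction between types through the dead lineages. Their types no longer matter, so they can share one part of a network.

\emph{The network.} Let $\eta=1/(n+P)$. There is one source for each observation. The remaining vertices, provided by Lemma \ref{lem:nodes}, and the arcs are as follows.
\begin{itemize}
\item For $p\le P$ there is a series $G_p$ with factor $\eta$-close to $\exp\{-|I_p|\binom k2\}$. There is one terminal $G_{P+1}$, of demand $n$. An arc of weight $\rho_{p+1}$ leads from the end of $G_p$ to the start of $G_{p+1}$, where $\rho_{P+1}=1$.
\item For each observation $\ell$ that is not the first of its type, there is a node $V_\ell$ with factor $\eta$-close to $\alpha_{j(\ell)}+k$.
\item Let $\ell^+$ be the next observation of the same type as $\ell$. Source $\ell$ and, if present, node $V_\ell$ have the same outgoing arcs. One, of weight $1$, leads to $V_{\ell^+}$. For each $I_p$ in a gap $g$ with $g(\ell)\le g<g(\ell^+)$, an arc of weight $\rho_{p+1}|I_p|/2$ leads to the start of $G_{p+1}$. If $\ell$ is the last of its type, omit the first arc and read $g(\ell^+)=N+1$.
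\end{itemize}

A path from source $\ell$ corresponds to exactly one interval of death $I_p$ for lineage $\ell$. It visits the nodes $V_{\ell'}$ of the later observations of its type collected before $I_p$, and then $G_{p+1},\dots,G_{P+1}$. So a routing induces a history. The number of paths through $V_\ell$ is the count that appears in $\omega_\ell$, and the number through $G_p$ is $D_p$.

Let $\widetilde W(\tau)$ be the total weight of the routings that induce $\tau$, multiplied by the constant $\exp\{-\sum_p|I_p|\lambda(\nu_p)\}$. If the factors were exact, \eqref{eq:square} would give $\widetilde W=\bar W$. There are at most $n+P$ approximate factors, so $e^{-1}\bar W\le\widetilde W\le e\bar W$. Hence
\begin{equation}\label{eq:compare}
\tfrac1{10}W(\tau)\le\widetilde W(\tau)\le3W(\tau)\qquad\text{for all }\tau.
\end{equation}

\emph{Correction.} When positive, $W(\tau)$ and $\widetilde W(\tau)$ are computable. For $W$ this follows from \eqref{eq:partial} and \eqref{eq:lower}. For $\widetilde W$, note that $\tau$ fixes the number of paths through each $V_\ell$ and the number of deaths in each gap. The sum over routings thus factorises over gaps. Within a gap it is found by a recursion over the intervals, whose state is the number of deaths so far.

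By Proposition \ref{prop:network} we can draw $\tau$ with probability proportional to $\widetilde W(\tau)$. Accept it with probability $W(\tau)/(10\widetilde W(\tau))$. By \eqref{eq:compare} this lies in $[1/30,1]$, and the accepted history has law $W/L$. Finally, $L$ equals $10\sum_\tau\widetilde W(\tau)$ times the acceptance rate. The sum has an FPRAS by Proposition \ref{prop:network}, and the rate is estimated from $O(\eps^{-2})$ trials.
\end{proof}

With Proposition \ref{prop:twopass}, this proves Theorem \ref{thm:main}A. Sampling alone does not estimate a single weight to relative accuracy, because the weight may be exponentially small. The next result completes the proof of Theorem \ref{thm:main}B.

\begin{proposition}\label{prop:single}
There is an FPRAS for $w_\mm$, for any given $\mm\in\MM$.
\end{proposition}

\begin{proof}
For $j\in\J$ let $\psi_j(k)=(\alpha_j+k)/(\alpha_j+1)^{(k)}$. Since $\mm\in\MM$, we have $\psi_j(m_j)>0$, and \eqref{eq:chi} gives $\chi_j(k,k')=\psi_j(k)\psi_j(k')/\psi_j(m_j)$ whenever $k+k'=m_j$. By \eqref{eq:w} and Theorem \ref{thm:sample}, it suffices to approximate
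\begin{equation}\label{eq:twosided}
\sum_{\tau^-,\tau^+:\ \kk+\kk'=\mm}U(\tau^-)U(\tau^+)\prod_{j\in\J}\psi_j(k_j)\psi_j(k_j').
\end{equation}

We first build a subnetwork in which $k$ paths have total weight close to $\psi_j(k)$. It starts with a node whose factor is $\eta$-close to $\alpha_j+k$. Put $\vartheta=\alpha_j+1$, and take the grid of Lemma \ref{lem:grid} on $(0,2n/(\vartheta\zeta)]$, with $\vartheta$ in place of $\theta$. For each interval $I$ in turn, the paths enter a series with factor $\eta$-close to $\exp\{-|I|\binom k2\}$, through an arc of weight $e^{-|I|\vartheta/2}$. At the end of the series a path either proceeds to the next interval or exits with weight $|I|/2$. After the last interval it must exit. Since $\lambda_\vartheta(k)=\binom k2+\vartheta k/2$, exact factors would give total weight $(\alpha_j+k)\bar\kappa(k,0)$. By Lemma \ref{lem:grid}, this is between $(1-\zeta)e^{-(n+1)\zeta}\psi_j(k)$ and $\psi_j(k)$.

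Now build the network of Theorem \ref{thm:sample} for $\YY^-$ and for $\YY^+$, leaving out the last gap of each. Let both chains $G_1,G_2,\dots$ end in one terminal of demand $n-|\mm|$. Add a terminal of demand $m_j$ for each type $j$. On each side, if $\ell$ is the last observation of type $j$, join source $\ell$ and, if present, node $V_\ell$ to that terminal. Do this by arcs of weight one if $j\notin\J$, and through a copy of the subnetwork above if $j\in\J$.

Routings then induce exactly the pairs $(\tau^-,\tau^+)$ with $\kk+\kk'=\mm$. At most $N+2K$ grids are used. Take $\zeta=1/(2(n+1)(N+2K))$, and let $1/\eta$ be the total number of approximate factors. Up to a computable constant, the total weight of the routings that induce a pair is then within an absolute factor of the corresponding term of \eqref{eq:twosided}. It is computable by the same recursion as before. The correction step of Theorem \ref{thm:sample} now applies.
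\end{proof}

\subsection{Hardness}

Both reductions use the same encoding. Let $\mathcal H$ be a bipartite graph with vertex classes $\{1,\dots,d\}$ and $\{d+1,\dots,2d\}$, edge set $E$, and $\per(\mathcal H)$ perfect matchings. Computing $\per(\mathcal H)$ is \#P-hard \citep{V79}. Take $N=2d+1$ and $t_g=gh$, where $h$ is a positive integer.

Introduce $2d$ \emph{anchor} types with $\alpha_j=0$. For each $u\le d$, one anchor is observed at $t_0$ and $t_u$. For each $v>d$, one is observed at $t_v$ and $t_N$. In a history of positive weight, the first lineage of an anchor survives until its second observation. Let $f_g$ be the number of anchors whose two observations enclose gap $g$. For $F\subseteq E$ and $0\le g<N$, put
\[
r_g(F)=f_g+\#\{(u,v)\in F:u\le g<v\}.
\]
Then $r_0(F)=d$. The increment $r_g(F)-r_{g-1}(F)$ is $\deg_F(g)-1$ for $1\le g\le d$, and $1-\deg_F(g)$ for $d<g\le2d$. Hence
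\begin{equation}\label{eq:pm}
F\text{ is a perfect matching}\iff r_g(F)=d\ \text{ for all }0\le g<N .
\end{equation}

\begin{theorem}\label{thm:hard}
Theorem \ref{thm:main}C holds.
\end{theorem}

\begin{proof}
At $i=N$, the weight of $\mm=(n_1,\dots,n_K)$ is $W(\tau\equiv N)/L$, and the numerator is computable. So it suffices to treat $L$. We use polynomial interpolation, a standard technique in such reductions.

To the anchors add, for each edge $(u,v)$, a type observed once at each of $t_0,t_u,t_v,t_N$. All $\alpha_j$ are zero. Let $n$ be the size of this dataset and $L_\vartheta(h)$ its likelihood when the total mass of $\alpha$ is $\vartheta$.

\emph{Step 1: changing the total mass.} Add $R$ further types, each observed at $t_0$ and $t_N$. They increase $a_g$ and $b_g$ by $R$ for $g<N$, and $a_N$ by $2R$. Since $\lambda_\theta(r+R)=\lambda_\theta(R)+\lambda_{\theta+2R}(r)$, the enlarged dataset has likelihood
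\[
e^{-\lambda_\theta(R)Nh}\,L_{\theta+2R}(h)/\theta^{(2R)}.
\]
An algorithm for the fixed value $\theta$ therefore evaluates $L_\vartheta(h)$ for $\vartheta=\theta+2R$ and polynomially bounded $R$ and $h$.

\emph{Step 2: a coefficient that counts matchings.} By \eqref{eq:partial},
\begin{equation}\label{eq:expansion}
L_\vartheta(h)=\sum_{\rr\in\{0,\dots,n\}^N}c_\vartheta(\rr)\exp\Big\{-\frac h2\Big(\sum_gr_g^2+(\vartheta-1)\sum_gr_g\Big)\Big\},
\end{equation}
where, with $A_\vartheta(a,b,r)=0$ unless $b\le r\le a$,
\[
c_\vartheta(\rr)=\sum_\tau\frac{\prod_\ell\omega_\ell}{\vartheta^{(a_N)}}\prod_{g<N}A_\vartheta(a_g,b_g,r_g).
\]
Because $a_N+\sum_{g<N}(a_g-b_g)=n$, each nonzero term is a constant divided by $n$ factors $\vartheta+v$, with integers $0\le v\le2n$. Consequently
\begin{equation}\label{eq:poly}
c_\vartheta(\rr)\prod_{v=0}^{2n}(\vartheta+v)^n
\end{equation}
is a polynomial in $\vartheta$ of degree at most $2n^2$. Its coefficient of $\vartheta^{2n^2}$ is $c^*(\rr)=\lim_{\vartheta\to\infty}\vartheta^nc_\vartheta(\rr)$. Since $\vartheta^{a-b}A_\vartheta(a,b,r)\to(-1)^{r-b}\binom{a-b}{r-b}$,
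\[
\sum_\rr c^*(\rr)\prod_gz_g^{r_g}=\sum_\tau\prod_\ell\omega_\ell\prod_{g<N}z_g^{b_g}(1-z_g)^{a_g-b_g}.
\]

For $z_g\in[0,1]$, the right side is the mean of $\prod_\ell\omega_\ell$ when lineages independently survive gap $g$ with probability $z_g$. It factorises over types. The anchors contribute $\prod_gz_g^{f_g}$. For an edge $(u,v)$, let $x,y,z$ be the probabilities of surviving from $t_0$ to $t_u$, from $t_u$ to $t_v$, and from $t_v$ to $t_N$. The first lineage must reach $t_u$. Of the two lineages then alive, a number $k\sim\mathrm{Bin}(2,y)$ reach $t_v$, which gives $\omega=k$. Of the $k+1$ lineages then alive, on average $(k+1)z$ reach $t_N$. The contribution of the edge is
\[
xz\,\E[k(k+1)]=2xyz(2+y).
\]
Altogether,
\[
\sum_\rr c^*(\rr)\prod_gz_g^{r_g}=\sum_{F\subseteq E}2^{2|E|-|F|}\prod_gz_g^{|E|+r_g(F)} .
\]
Let $\rr^*$ be the vector with all entries equal to $|E|+d$. By \eqref{eq:pm}, $c^*(\rr^*)=2^{2|E|-d}\per(\mathcal H)$.

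\emph{Step 3: extracting the coefficient.} Take $R$ so large that $\vartheta-1>Nn^2$. If $\rr$ has the same exponent as $\rr^*$ in \eqref{eq:expansion}, then it has the same $\sum_gr_g$ and the same $\sum_gr_g^2$, because $0\le\sum_gr_g^2\le Nn^2$. Equality in the Cauchy--Schwarz inequality then forces $\rr=\rr^*$.

Let $\theta_0$ be the denominator of $\theta$ and $q=e^{-1/(2\theta_0)}$. Then $L_\vartheta(h)$ is a polynomial in $q^h$ of degree at most $D=\poly(n)$, and $c_\vartheta(\rr^*)$ is one of its coefficients. Lagrange interpolation recovers it from $h=1,\dots,D+1$. Repeat this for $2n^2+1$ consecutive values of $R$. A finite difference of \eqref{eq:poly} then gives $c^*(\rr^*)$.

The points $q^h$ are at least $2^{-\poly(n)}$ apart, and all values and multipliers in these linear operations are at most $2^{\poly(n)}$. Likelihoods with relative error $2^{-\poly(n)}$ therefore determine the integer $\per(\mathcal H)$.
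\end{proof}

If atoms are allowed, a single likelihood approximates the permanent. The next result proves Theorem \ref{thm:main}D, since the case $\per(\mathcal H)=0$ can be recognised in polynomial time.

\begin{proposition}\label{prop:AP}
Given $\mathcal H$ and $0<\eps<1$, one can construct, in time polynomial in $d$ and $\log(1/\eps)$, an FV instance with $\theta=1$ and a computable constant $\Lambda$ such that
\[
e^{-\eps}\per(\mathcal H)\le L/\Lambda\le e^{\eps}(\per(\mathcal H)+\eps).
\]
\end{proposition}

\begin{proof}
To the anchors add, for each edge $e=(u,v)$, a type observed at $t_u$ and $t_v$, with an atom of mass $\alpha_e=e^{-dh(v-u)}$. These masses sum to less than one for large $h$. The second observation of this type has $\omega=\alpha_e+1$ if the first lineage is still alive, and $\omega=\alpha_e$ otherwise. Let $T_F$ be the set of histories in which the first lineages of all anchors, and of all edges in $F$, reach the second observation of their type. Expanding the product of the $\omega$'s gives
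\[
\frac L{\prod_e\alpha_e}=\sum_{F\subseteq E}\ \sum_{\tau\in T_F}\frac1{a_N!}\prod_{g<N}e^{dh(r_g(F)-f_g)}\kappa_h(a_g,b_g).
\]
Here $\lambda(b)=b^2/2$. The factor $e^{hb^2/2}\kappa_h(a,b)$ is at most $1$ because $H(\sigma)\ge\frac12\sum_r\sigma_r$. By \eqref{eq:lower} it is at least $2^{-\poly(n)}$, uniformly in $h\ge1$. The remaining exponent in gap $g$ is $h$ times
\[
d(r_g(F)-f_g)-\frac{b_g^2}2=\Big(\frac{d^2}2-df_g\Big)-d\big(b_g-r_g(F)\big)-\frac{(b_g-d)^2}2 .
\]
For $\tau\in T_F$ we have $b_g\ge r_g(F)$. So the last two terms vanish for all $g$ if $b_g=r_g(F)=d$ for all $g$, and otherwise they lower the total exponent by at least $h/2$.

By \eqref{eq:pm}, the first case occurs only for perfect matchings $F$. For each of them it occurs for exactly one $\tau\in T_F$, the history in which every lineage dies as early as $T_F$ allows. The numbers $a_g$ and $b_g$ are the same for all these pairs, so the corresponding terms share one computable value. There are $2^{\poly(n)}$ terms in all. Thus $L=\Lambda(\per(\mathcal H)+\xi)$ with $0\le\xi\le2^{\poly(n)}e^{-h/2}$, and a polynomially large $h$ gives $\xi\le\eps$.

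Finally, replace each $\alpha_e$ by a rational within a factor $e^{\pm\eps/|E|}$. Since $L$ is multiaffine in the $\alpha_e$ with nonnegative coefficients, it changes by a factor at most $e^{\pm\eps}$.
\end{proof}

\begin{remark}
Hardness requires both $K$ and $N$ to be unbounded. For fixed $K$, the recursions of \citet{ALR23} have polynomial size. For fixed $N$, let $F_j$ be the sum of $\prod_\ell\omega_\ell u_{\tau_\ell}$ over the histories of type $j$ alone, a polynomial in $u_0,\dots,u_N$. Each coefficient is an explicit product of binomial coefficients and factors $\omega_\ell$. The other factors of $W$ depend only on the total numbers of deaths in the gaps. So $L$ is an explicit linear combination of the at most $(n+1)^{N+1}$ coefficients of $\prod_jF_j$, and is found with $(n+1)^{O(N+1)}$ operations.
\end{remark}

\subsection{Predictive distributions}

\citet{ALR23} expressed the law of further samples as a mixture of P\'olya urns, one for each component. This law is now accessible without listing the urns.

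\begin{corollary}
Further samples at $t_i$ can be simulated exactly by drawing $\mm$ in polynomial time and then running the P\'olya urn with base measure $\alpha_\mm$. The probability that further observations $\YY'$, at arbitrary given times, take prescribed values among $y_1,\dots,y_K$ is $L(\YY,\YY')/L(\YY)$, and it has an FPRAS. In particular, so has every joint posterior moment of the frequencies $X_t(\{y_j\})$, of polynomially bounded order.
\end{corollary}

\begin{proof}
The first statement follows from Theorems \ref{thm:structure} and \ref{thm:main}A. The ratio formula follows from Lemma \ref{lem:urn} in the finite model. In general, bin the data as in Lemma \ref{lem:bin}. The events that two observations share a cell decrease to the event that they coincide. Dominated convergence for conditional expectations along increasing $\sigma$-fields, and continuity of $L$, give the formula. Theorem \ref{thm:sample} applies to both likelihoods. The moments are probabilities of this form.
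\end{proof}

\section{Dawson--Watanabe signals}\label{sec:DW}

\subsection{Preliminary results}

In a finite model, the coordinates of $Z$ are independent Cox--Ingersoll--Ross processes, and their Poisson counts are independent too. Consider a coordinate with $\alpha$-mass $a$ and current law $\Ga(a+k,\beta+C)$, where the second parameter is the rate. We recall the two filtering steps \citep{PR14,PRS16}.

\emph{Update.} If $c$ Poisson draws have total count $x$, the law becomes $\Ga(a+k+x,\beta+C+c)$. As a function of $k$, the probability of this count is proportional to
\begin{equation}\label{eq:DWupdate}
(a+k)^{(x)}\Big(\frac{\beta+C}{\beta+C+c}\Big)^k .
\end{equation}

\emph{Propagation.} Let $\varrho=S_\Delta/(\beta+C+S_\Delta)$ and $\beta'=\beta+\varrho C$. By the transition function, the Laplace transform of the coordinate after time $\Delta$ is
\begin{equation}\label{eq:DWprop}
\Big(1+\frac u{\beta'}\Big)^{-a}\Big(1-\varrho+\frac\varrho{1+u/\beta'}\Big)^k .
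\end{equation}
Thus $k$ is replaced by a $\mathrm{Bin}(k,\varrho)$ variable, and $C$ by $\varrho C$.

For each observed type $j$, apply these steps with $a=\alpha_j$, starting from $k=C=0$. Until the type has been observed we have $k=0$, so at its first occurrence we omit the constant $\alpha_j^{(x)}$ from \eqref{eq:DWupdate}. Running through $\YY^-$ produces unnormalised weights $u_j^-(k)$ and a value $C^-$. Running through $\YY^+$ produces $u_j^+(k')$ and $C^+$. The weights are polynomials in $\alpha_j$, and $C^\pm$ depend neither on $j$ nor on $\alpha$.

\subsection{Smoothing distributions}

\begin{theorem}
The DW statement of Theorem \ref{thm:structure} holds with $\bar C=C^-+C^+$ and with the probability vectors
\begin{equation}\label{eq:v}
v_j(m)\propto\sum_{k+k'=m}u_j^-(k)\,u_j^+(k')\,\chi_j(k,k')\Big(\frac{\beta+C^-}{\beta+\bar C}\Big)^k\Big(\frac{\beta+C^+}{\beta+\bar C}\Big)^{k'} .
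\end{equation}
Moreover, Theorem \ref{thm:main}E holds.
\end{theorem}

\begin{proof}
In a finite model the coordinates remain independent given the data. By reversibility, the smoothing density of a coordinate is proportional to its density given $\YY^-$, times its density given $\YY^+$, divided by the $\Ga(a,\beta)$ density. Up to a constant independent of $k$ and $k'$,
\begin{multline*}
\frac{\Ga(a+k,\beta+C^-)\,\Ga(a+k',\beta+C^+)}{\Ga(a,\beta)}\\
\propto\frac{a^{(k+k')}}{a^{(k)}a^{(k')}}\,\frac{(\beta+C^-)^k(\beta+C^+)^{k'}}{(\beta+\bar C)^{k+k'}}\,\Ga(a+k+k',\beta+\bar C).
\end{multline*}
This gives \eqref{eq:v} for the observed types, and the law $\Ga(a,\beta+\bar C)$ for the others.

The right side of \eqref{eq:v} is continuous on $\alpha_j\ge0$ and is positive at $m=n_j$. So $v_j$ is continuous, and Lemma \ref{lem:bin} applies. A term vanishes only if $\alpha_j=0$ and either a repeated occurrence finds $k=0$ in \eqref{eq:DWupdate}, or $\chi_j=0$. These are the conditions met in Theorem \ref{thm:weights}, so the support is again $\MM$.

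Each step \eqref{eq:DWupdate} or \eqref{eq:DWprop} acts on a vector of length at most $n_j+1$ and takes $O(n_j^2)$ operations. There are $O(N+1)$ steps for each type, and \eqref{eq:v} takes $O(n_j^2)$ further operations.
\end{proof}

\subsection{Predictive distributions}

The product form passes to further samples. Given $\YY$, the numbers of points that a new Poisson draw at $t_i$ places at $y_1,\dots,y_K$ are independent. The count at $y_j$ equals $x$ with probability
\[
\sum_{m=l_j}^{n_j}v_j(m)\,\frac{(\alpha_j+m)^{(x)}}{x!}\,\frac{(\beta+\bar C)^{\alpha_j+m}}{(\beta+\bar C+1)^{\alpha_j+m+x}},
\]
as one sees by integrating the Poisson probabilities against the gamma laws of Theorem \ref{thm:structure}.

The difference between the two models lies in the death rates. DW lineages die independently, so the types decouple. FV lineages are coupled by the term $\binom r2$ in $\lambda(r)$. That term makes exact evaluation hard, and by \eqref{eq:square} it still permits exact simulation.

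\end{document}
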